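\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Dih}{\mathop{\mathrm{Dih}}}
\newcommand{\Fix}{\mathop{\mathrm{Fix}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{problem}[prop]{Problem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous edge-coloured graphs]{Binary permutation groups: homogeneous edge-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite homogeneous edge-coloured graphs with an odd number of vertices, with no restriction on the number of colours and no assumption of primitivity. Equivalently, we classify the ultrahomogeneous metric spaces of odd size, and the generously transitive binary permutation groups of odd degree. The classification covers every graph with no bipartite colour class. It comes from a decomposition theorem that holds whenever the automorphism group has trivial centre.

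The main tool is the notion of a `\emph{mirror}': the point-wise stabilizer of the set of vertices equidistant from two vertices of a minimal block.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

This paper is about the following problem.

\begin{problem}\label{prob}
Classify the finite homogeneous edge-coloured graphs.
\end{problem}

Here a \emph{graph} is a finite non-empty set $X$ of vertices with a symmetric function $d$ on $X\times X$, such that $d(\alpha,\beta)=0$ if and only if $\alpha=\beta$. The values of $d$ are the \emph{colours}, and the pairs of a given non-zero colour form a \emph{colour class}. The graph is \emph{homogeneous} if every \emph{partial isometry}, that is, every colour-preserving bijection between subsets of $X$, extends to an automorphism. We identify graphs that differ only in the names of their vertices and colours.

Taking the non-zero colours to be numbers in $[1,2]$, one sees that Problem~\ref{prob} asks for the finite ultrahomogeneous metric spaces. It is also a problem about permutation groups. A group $G\le\Sym(X)$ is \emph{binary} if two tuples lie in the same $G$-orbit whenever all of their corresponding pairs do. It is \emph{generously transitive} if any two points are interchanged by some element. The automorphism groups of homogeneous graphs are exactly the generously transitive binary groups, the colours being the orbits on pairs.

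For two non-zero colours the problem was solved by Sheehan \cite{sheehan} and Gardiner \cite{gardiner}. The answer is also known for three colours (see the introduction to \cite{cherlin3}), for path metrics of connected graphs \cite{cameron}, for polyhedra in $\mathbb{R}^3$ \cite{bn}, and for spaces with no isosceles triangle \cite{bbkl}. For a bounded number of colours, Lachlan's theory gives a rough description that leaves finitely many graphs undetermined \cite{lachlan,cherlin1}. For an arbitrary number of colours the main result is Cherlin's conjecture on primitive binary groups \cite{cherlin1}. This was proved by Gill, Liebeck and Spiga \cite{gls}, following work that includes \cite{cherlin2,wiscons,gs,dgs}. To state the part that we need, we call the following graphs \emph{basic}.
\begin{enumerate}
\item The \emph{complete graph} $K_m$, with $m\geq 5$ vertices and one non-zero colour. Its group is $\Sym(m)$.
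\item The \emph{dihedral graph} $\Dih(V)$ on a non-trivial abelian group $V$ of odd order, with $d(x,y)=\pm(x-y)$. Its group is $V\rtimes\langle -1\rangle$. When $|V|$ is prime we call it a \emph{polygon}.
\item The \emph{plane} $\F_q^2$, with $d(x,y)=\nu(x-y)$ for an anisotropic quadratic form $\nu$. Its group is $\F_q^2\rtimes \mathrm{O}_2^-(q)$.
\end{enumerate}
These graphs are homogeneous. Note that $K_3$ is a polygon and that $K_4$ is the plane over $\F_2$.

\begin{thm}[{\cite{gls}}]\label{t: gls}
A homogeneous graph with at least three vertices and a primitive automorphism group is a complete graph, a polygon or a plane.
\end{thm}

Our aim is to remove the assumption of primitivity. A \emph{congruence} of a homogeneous graph is an equivalence relation invariant under all automorphisms; its classes are \emph{blocks}. Given homogeneous graphs $Z$ and $Y$, and a congruence $E$ of $Y$, we write $Z\wr_E Y$ for the graph on $Z\times Y$ with
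\[
d\bigl((z,y),(z',y')\bigr)=
\begin{cases}
\bigl(d(z,z'),d(y,y')\bigr)&\text{if } y\mathrel{E}y',\\
d(y,y')&\text{otherwise.}
\end{cases}
\]
This graph is always homogeneous (Lemma~\ref{l: wreath}). It is the lexicographic product when $E$ is equality, and the \emph{direct product} when $E$ is universal. Our first main result is a converse.

\begin{thma}
Let $X$ be a homogeneous graph with more than one vertex, and suppose that no colour class is a perfect matching (equivalently, that $\Aut(X)$ has trivial centre). Then $X\cong Z\wr_E Y$, where $Z$ is basic, $Y$ is homogeneous and $E$ is a congruence of $Y$.
\end{thma}

Iterating this gives an explicit list. Take basic graphs $Z_1,\dots,Z_k$, where $k\geq0$, and for all $j<i$ take a congruence $E_{ij}$ of $Z_j$. (A congruence of $\Dih(V)$ is the partition into the cosets of a subgroup; the other basic graphs have only the two trivial congruences.) Assume that
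\begin{equation}\label{e: tower}
\text{if $l<j<i$ and $E_{ij}$ is not universal, then }E_{il}\subseteq E_{jl}.
\end{equation}
For $x,y\in Z_1\times\cdots\times Z_k$, call the index $i$ \emph{active} if $x_j\mathrel{E_{ij}}y_j$ for all $j<i$. Let the colour of $(x,y)$ be the function $i\mapsto d(x_i,y_i)$ on the set of active indices. We call the resulting graph a \emph{tower}.

\begin{thmb}
The homogeneous graphs with no bipartite colour class are exactly the towers. In particular, the homogeneous graphs with an odd number of vertices are exactly the towers built from complete graphs of odd order, dihedral graphs, and planes over fields of odd order.
\end{thmb}

Both theorems rest on one notion. The \emph{bisector} $B(\alpha,\beta)$ of two distinct vertices is the set of $\gamma$ with $d(\gamma,\alpha)=d(\gamma,\beta)$. We write $L(\alpha,\beta)$ for its point-wise stabilizer in $\Aut(X)$. When $\alpha$ and $\beta$ lie in a common minimal block with at least three vertices, we call $L(\alpha,\beta)$ a \emph{mirror}. By Theorem~\ref{t: gls}, a mirror acts on that block as a single reflection. As a result, a mirror can lie in a product of two point-wise stabilizers only by lying in one of them (Lemma~\ref{l: mirror}). This is enough to control the way that different blocks are joined to each other.

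In group-theoretic terms we obtain the following.

\begin{cor}\label{c: groups}
Let $G\neq1$ be a finite generously transitive binary permutation group.
\begin{enumerate}
\item If $G$ has trivial centre, then $G\cong \Aut(Z)^{Y/E}\rtimes\Aut(Y)$, with $Z$, $Y$ and $E$ as in Theorem~A.
\item If $G$ has odd degree, then every non-abelian composition factor of $G$ is alternating.
\item If $G$ is quasiprimitive, then $G$ is primitive.
\end{enumerate}
\end{cor}

\subsection{Consequences, and limitations}

Since the proof of Cherlin's conjecture, work on imprimitive binary groups has mostly fixed a simple or quasisimple group and asked for its binary actions \cite{gg,ggl,dvg}. The results above make no assumption on the abstract group. They also make Lachlan's stratification explicit for undirected graphs of odd order. A tower with $c$ non-zero colours has at most $c$ factors, and each factor has at most $c$ non-zero colours. So for each $c$ one can write down a finite list of families, in which the only remaining parameters are the sizes of the complete factors.

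We do not solve Problem~\ref{prob} completely. Theorem~A reduces it to the graphs in which some colour class is a perfect matching, and the graph $Y$ in that theorem may be of this kind. In \S\ref{s: matching} we construct two infinite families of such graphs. In one, the automorphism group is $\PGL_2(q)\times C_2$. The other has a member for every binary rank-metric code of minimum distance at least $3$. We do not consider directed graphs.

Our proofs depend on the Classification of Finite Simple Groups only through Theorem~\ref{t: gls}, and they use no computer calculations.

\subsection{Structure and sources}

Section~\ref{s: background} contains general lemmas. In \S\ref{s: minimal} we study mirrors, and deal with the graphs having a minimal block that is complete or a plane. In \S\ref{s: polygons} we deal with polygons and prove Theorem~A. Theorem~B and Corollary~\ref{c: groups} are proved in \S\ref{s: towers}, and the examples are in \S\ref{s: matching}.

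The graph $Z\wr_EY$ is a special case of the crested product of Bailey and Cameron \cite{bc}. Towers with primitive factors correspond to the generalized wreath products of \cite{bprs}. Lemma~\ref{l: triangle} is a version, for point-wise stabilizers, of a criterion of Gill and Guillot \cite[Lemma~2.4]{gg}. The idea of reflecting in a bisector comes from the metric characterizations of the classical geometries; see \cite{busemann}.

\section{Background lemmas}\label{s: background}

From now on $X$ is a homogeneous graph and $G=\Aut(X)$, acting on the right. For $S\subseteq X$ we write $G_S$ and $G_{(S)}$ for the set-wise and point-wise stabilizers. For $H\le G_S$ we write $H^S$ for the group induced by $H$ on $S$. A subgroup is \emph{closed} if it has the form $G_{(S)}$; we allow $S=\emptyset$. A \emph{minimal block} is one that is minimal among the blocks with more than one vertex.

\begin{lem}\label{l: basic}
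\begin{enumerate}
\item A closed subgroup is generously transitive on each of its orbits.
\item The group $L(\alpha,\beta)$ is the smallest closed subgroup having $\alpha$ and $\beta$ in one orbit. Its set of fixed vertices is $B(\alpha,\beta)$, and it is normalized by $G_\alpha\cap G_\beta$.
\item A block $P$ is a homogeneous graph, $G_P$ induces $\Aut(P)$ on it, and the blocks of $P$ are the blocks of $X$ contained in $P$.
\item If $P$ and $Q$ are blocks of the same congruence, then $G_P\cap G_Q$ is transitive on $Q$.
\item Some colour class is a perfect matching if and only if $G$ has non-trivial centre.
\end{enumerate}
\end{lem}

\begin{proof}
If distinct vertices $\alpha,\beta$ lie in one orbit of $G_{(S)}$, then $S\subseteq B(\alpha,\beta)$. Conversely, if $S\subseteq B(\alpha,\beta)$, then the map that fixes $S$ and interchanges $\alpha$ and $\beta$ is a partial isometry. This gives (1) and (2). Part (3) holds because an automorphism mapping one vertex of $P$ into $P$ stabilizes $P$.

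For (4), let $\gamma,\gamma'\in Q$ and $\alpha\in P$, and let $g\in G$ interchange $\alpha$ and $\gamma'$. Then $\gamma^g\in P$ and $d(\gamma^g,\gamma')=d(\gamma,\alpha)$. So some automorphism maps $(\alpha,\gamma)$ to $(\gamma^g,\gamma')$, and it lies in $G_P\cap G_Q$.

For (5), suppose that $z\ne1$ is central. Then $G_\alpha$ fixes $\alpha^z\neq\alpha$, so the colour class of $\{\alpha,\alpha^z\}$ is a perfect matching. Conversely, let $\alpha\mapsto\alpha'$ be the involution given by such a colour class; it commutes with $G$. An automorphism interchanging $\alpha$ and $\beta'$ also interchanges $\alpha'$ and $\beta$. Hence $d(\alpha,\beta)=d(\alpha',\beta')$, and the involution lies in $G$.
\end{proof}

\begin{lem}\label{l: triangle}
If $A_1,A_2,A_3$ are closed subgroups, then
\[
A_3\cap A_1A_2=(A_3\cap A_1)(A_3\cap A_2).
\]
\end{lem}

\begin{proof}
Write $A_i=G_{(S_i)}$, and suppose that $g_3=g_1g_2$ with $g_i\in A_i$. The elements $g_1$ and $g_3$ agree on $S=S_2^{g_3^{-1}}$. Consider the rule that fixes each vertex of $S_1\cup S_3$ and acts on $S$ as $g_3$. On any two vertices it agrees with one of $1$, $g_1$ and $g_3$, so it is a well-defined partial isometry. Let $h\in G$ extend it. Then $h\in A_3\cap A_1$ and $h^{-1}g_3\in A_3\cap A_2$. The other inclusion is clear.
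\end{proof}

\subsection{Products}

The next lemma shows that our construction preserves homogeneity. The one after it lets us recognize the construction.

\begin{lem}\label{l: wreath}
If $Z$ and $Y$ are homogeneous and $E$ is a congruence of $Y$, then $Z\wr_EY$ is homogeneous, with automorphism group $\Aut(Z)^{Y/E}\rtimes\Aut(Y)$.
\end{lem}

\begin{proof}
The group $\Aut(Y)$ acts on the second coordinate. Over each $E$-class a separate copy of $\Aut(Z)$ acts on the first coordinate. All of these maps are automorphisms.

Let $f$ be a partial isometry. The colour of a pair determines the colour of its projection to $Y$, so $f$ induces a partial isometry of $Y$. After composing with an element of $\Aut(Y)$, we may assume that $f$ preserves second coordinates. Over each $E$-class, $f$ now induces a partial isometry of $Z$, and we extend each of these.
\end{proof}

\begin{lem}\label{l: grid}
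Let $D$ be a block of $X$. Suppose that $D$ has two congruences, with blocks called \emph{rows} and \emph{columns}, such that each row meets each column in exactly one vertex. Let $Z$ be a row and $Y$ a column. Suppose that $N\le G$ stabilizes every row of $D$ and that $N^Z=\Aut(Z)$.
\begin{enumerate}
\item The graph $D$ is the direct product $Z\times Y$.
\item If $N$ fixes $X\setminus D$ point-wise, then $X\cong Z\wr_EX'$ for a homogeneous graph $X'$ and a congruence $E$ of $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the rows and columns to identify the set $D$ with $Z\times Y$. An automorphism interchanging $(z,y)$ and $(z',y')$ also interchanges $(z',y)$ and $(z,y')$. Thus opposite sides of a rectangle have the same colour, and so $(G_D)^D\le\Aut(Z)\times\Aut(Y)$. The group $N$ induces $\Aut(Z)\times1$, and the stabilizer of a column induces $\Aut(Y)$ on that column. Hence equality holds. The colours of $D$ are the orbits of $G_D$ on pairs, so (1) follows.

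For (2), let $D_1,\dots,D_r$ be the images of $D$ under $G$. Carry the coordinates and the group $N$ over to each $D_i$, obtaining groups $N_i$. Fix $z_0\in Z$, let $X'$ be the union of the sets $\{z_0\}\times Y\subseteq D_i$, and let $E$ be the partition of $X'$ into these sets. Then $X'$ meets each row once, so we may identify $X$ with $Z\times X'$. Applying $N_i$ and $N_j$, we see that for $i\neq j$ the colours between $D_i$ and $D_j$ do not depend on first coordinates. These colours do not occur inside $D$, because $D$ is a block. Hence $X=Z\wr_EX'$, and $E$ is invariant under $\Aut(X')$.

Let $f$ be a partial isometry of $X'$, and extend it to $g\in G$. If $D_i^g=D_j$, then $g$ acts on the first coordinate of $D_i$ by an element of $\Aut(Z)$, and we can undo this by an element of $N_j$. Doing so for all $i$ gives an element of $G$ that stabilizes $X'$ and permutes the rows as $g$ does. It extends $f$, so $X'$ is homogeneous.
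\end{proof}

\section{Minimal blocks}\label{s: minimal}

\begin{prop}\label{p: nonpolygon}
Suppose that $X$ has a minimal block $P$ that is a plane, or a complete graph with at least five vertices. Then $X\cong P\wr_EY$ for a homogeneous graph $Y$ and a congruence $E$ of $Y$.
\end{prop}

Here no assumption is made about perfect matchings. Most of the lemmas leading to this result will be needed for polygons too. So, throughout the section, we fix any congruence whose blocks are minimal and have at least three vertices. We call these blocks \emph{cells}. By Lemma~\ref{l: basic}(3) and Theorem~\ref{t: gls}, a cell is a complete graph, a polygon or a plane.

\subsection{Mirrors}

Let $P$ be a cell and let $a,b\in P$ be distinct. In each of the three cases $B(a,b)\cap P$ is non-empty: it is $P\setminus\{a,b\}$, a single vertex, or an affine line. Its point-wise stabilizer in $\Aut(P)$ is generated by an involution $s_{ab}$ that interchanges $a$ and $b$. We call $s_{ab}$ a \emph{reflection}. The reflections generate $\Aut(P)$, and for any two distinct vertices there is a reflection fixing the first and moving the second.

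When $P$ is a plane we need a little more. A \emph{direction} is a $1$-dimensional subspace of $\F_q^2$. The \emph{root} of $s_{ab}$ is the direction $u=\langle a-b\rangle$, and its \emph{axis} is its line of fixed points, which has direction $u^\perp$. We have $u^\perp=u$ exactly when $q$ is even. The $q$ reflections with root $u$ are conjugate under translations, and they have a common linear part $r_u$. They generate a group $\Gamma_u$ of order $2q$. The orbits of $\Gamma_u$ are the lines of direction $u$, and $\Gamma_u$ contains every automorphism that stabilizes each of these lines.

The group $\mathrm{O}_2^-(q)$ is dihedral of order $2(q+1)$, and is generated by the $r_u$. It has one orbit on directions when $q$ is even, and two orbits of size $(q+1)/2$ when $q$ is odd. The only directions stabilized by $r_u$ are $u$ and $u^\perp$.

The \emph{mirrors of $P$} are the groups $L(a,b)$ with $a,b\in P$ distinct.

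\begin{lem}\label{l: mirror}
Let $L=L(a,b)$ be a mirror of $P$, and let $A$ and $A'$ be closed subgroups.
\begin{enumerate}
\item The group $L$ stabilizes $P$, induces $\langle s_{ab}\rangle$ on it, and is determined by $s_{ab}$. It is normalized by $G_{(P)}$.
\item If $L\subseteq AA'$, then $L\le A$ or $L\le A'$.
\item If $L$ normalizes $A$, then either $L\le A$ or $A$ normalizes $L$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $L$ fixes the non-empty set $B(a,b)\cap P$ and moves $a$. So it stabilizes $P$ and induces $\langle s_{ab}\rangle$. By Lemma~\ref{l: basic}(2), a closed subgroup contains $L$ as soon as it contains an element inducing $s_{ab}$ on $P$. The rest of (1) follows.

For (2), Lemma~\ref{l: triangle} gives $L=(L\cap A)(L\cap A')$. One of the two factors acts non-trivially on $P$, and so it contains $L$.

For (3), let $g\in A$. Then $L^g$ is a mirror contained in $LA$. By (2), either $L^g=L$ or $L^g\le A$, and the latter gives $L\le A$.
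\end{proof}

When $P$ is a plane, the root of a mirror of $P$ means the root of the reflection that it induces.

\subsection{Pairs of cells}

\begin{lem}\label{l: types}
Let $P$ and $Q$ be distinct cells, let $\gamma\in Q$, and put $T_\gamma=(G_\gamma\cap G_P)^P$. Two vertices $a,b\in P$ lie in one orbit of $T_\gamma$ if and only if $d(\gamma,a)=d(\gamma,b)$. Moreover, one of the following holds:
\begin{enumerate}
\item $T_\gamma$ is transitive (we call $P$ and $Q$ \emph{independent});
\item $T_\gamma$ is the stabilizer of a vertex in $\Aut(P)$ (they are \emph{matched});
\item $P$ is a polygon and $T_\gamma=1$ (they are \emph{skew});
\item $P$ is a plane and $T_\gamma=\Gamma_u$ for some $u$ (they are \emph{parallel}, and $Q$ \emph{has direction $u$ in $P$}).
\end{enumerate}
Which case holds depends neither on $\gamma$ nor on the order of $P$ and $Q$. In case~$(4)$, the linear part of $(G_P\cap G_Q)^P$ is $\langle r_u\rangle$, and $u$ does not depend on $\gamma$.
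\end{lem}

\begin{proof}
Let $c_\gamma$ be the function $a\mapsto d(\gamma,a)$ on $P$. By homogeneity, $T=T_\gamma$ is the stabilizer of $c_\gamma$ in $\Aut(P)$. We use two facts.
\begin{itemize}
\item[(a)] If $a\neq b$ and $c_\gamma(a)=c_\gamma(b)$, then $s_{ab}\in T$. This is because $L(a,b)$ fixes $\gamma$.
\item[(b)] For $\alpha\in P$, the group $\Aut(P)_\alpha$ is generously transitive on its orbit containing $c_\gamma$. This is because $G_\alpha$ is generously transitive on its orbit containing $\gamma$.
\end{itemize}
Fact (a) gives the description of the orbits. If $P$ is a polygon, then every subgroup of $\Aut(P)$ is as in (1), (2) or (3). There are two other cases.

\smallskip
\noindent\textsc{Case 1: }$P=K_m$ with $m\ge5$.
\smallskip

\noindent Suppose that $T$ has two orbits of size at least $2$. Label four vertices so that $1,2$ lie in one of these and $3,4$ in the other. Let $A_1$ be the point-wise stabilizer of $\{\gamma\}\cup(P\setminus\{1,2,3,4\})$. This group stabilizes $P$, contains $L(1,2)$ and $L(3,4)$, and induces $\langle(1\,2),(3\,4)\rangle$.

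Choose $g\in A_1$, $\ell\in L(2,3)$ and $k\in G_P$ inducing $(1\,2)(3\,4)$, $(2\,3)$ and $(2\,4)$ respectively. Put $A_2=A_1^k$ and $A_3=A_1^\ell$. Then
\[
g^{-1}g^\ell=(\ell^{-1})^g\ell\in L(1,4)L(2,3)\subseteq A_2,
\]
so Lemma~\ref{l: triangle} gives $g^\ell\in(A_3\cap A_1)(A_3\cap A_2)$. The three groups $A_i^P$ have trivial pairwise intersections, so $g^\ell$ is trivial on $P$. This is a contradiction.

Suppose next that $T$ fixes two vertices $1$ and $2$, and take $\alpha\in P\setminus\{1,2\}$. Then $c_\gamma$ takes each of the values $c_\gamma(1)$ and $c_\gamma(2)$ just once. By (b), $\Sym(P\setminus\{\alpha\})$ is generously transitive on ordered pairs of distinct vertices. But no permutation interchanges $(1,2)$ and $(2,3)$.

So $T$ has at most one fixed vertex and at most one other orbit. By (a), case (1) or case (2) holds.

\smallskip
\noindent\textsc{Case 2: }$P$ is a plane.
\smallskip

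\noindent Suppose that $T$ contains a non-trivial translation, in direction $u$ say. By (a), $T\geq\Gamma_u$. If $T\neq\Gamma_u$, then some orbit of $T$ contains a line of direction $u$ together with a vertex off that line. By (a), $T$ then contains reflections with every root. So the linear part of $T$ is $\mathrm{O}_2^-(q)$, and $T$ contains all translations. Hence (1) or (4) holds.

Now suppose that $T$ contains no non-trivial translation. A regular generously transitive group has exponent at most $2$. So (b) shows that every $\alpha\in P$ is fixed by some $g\in T\setminus\{1\}$. If $g$ maps $a$ to $b\neq a$, then $s_{ab}$ lies in $T$ and fixes $\alpha$. Thus the axes of the reflections in $T$ cover $P$.

No two of these axes have the same direction, so there are at most $q+1$ of them. After the first, each axis covers at most $q-1$ new vertices. Since $q+q(q-1)=q^2$, there are exactly $q+1$ axes, and each of them after the first meets the union of the earlier ones in just one vertex. So they pass through a common vertex $a$. Hence $T$ contains the maximal subgroup $\Aut(P)_a$, and (2) holds.

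\smallskip
Finally, put $K=G_P\cap G_Q$. The case does not depend on $\gamma$, because $K$ is transitive on $Q$. It is symmetric in $P$ and $Q$, because some automorphism interchanges them. In case (4), the index of $\Gamma_u=(K_\gamma)^P$ in $K^P$ divides $|Q|=q^2$. So the index of $\langle r_u\rangle$ in the linear part of $K^P$ divides both $q^2$ and $q+1$, and equals $1$. In particular $K$ preserves $u$.
\end{proof}

\subsection{Matched cells}

The \emph{sheet} of a cell $P$ is the union of $P$ and the cells matched with it.

\begin{lem}\label{l: sheet}
Let $C$ be the sheet of $P$.
\begin{enumerate}
\item Matched cells have the same mirrors, and distinct cells with a common mirror are matched. Hence $C$ is a block, and it is stabilized by the normalizer of each mirror of $P$.
\item The graph $C$ is a direct product $P\times Y$ whose rows are the cells in $C$. The mirrors of $P$ act on the first coordinate only.
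\item Let $a,b\in P$ be distinct, let $y,y'\in Y$, and suppose that $d(y_0,y)=d(y_0,y')$ for some $y_0\in Y$. Then $L(a,b)$ fixes every vertex of $X$ in $B\bigl((a,y),(b,y')\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be matched with $P$ and put $K=G_P\cap G_Q$. For $\gamma\in Q$, let $\pi(\gamma)$ be the vertex of $P$ fixed by $T_\gamma$. The map $\pi$ commutes with $K$, which is transitive on $P$, so $\pi$ is a bijection.

Let $L=L(a,b)$ be a mirror of $P$, and choose $\gamma$ such that $s_{ab}$ fixes $\pi(\gamma)$. Then $\gamma\in B(a,b)$, so $L$ fixes $\gamma$ and $L\le K$. Hence $L$ has $\pi^{-1}(a)$ and $\pi^{-1}(b)$ in one orbit, and so it contains $L'=L(\pi^{-1}(a),\pi^{-1}(b))$. Now $L'\le K$ has $a$ and $b$ in one orbit, so $L=L'$. Thus $P$ and $Q$ have the same mirrors. Also $\gamma$ and $\pi(\gamma)$ are fixed by the same mirrors of $P$, for every $\gamma\in Q$.

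If $Q\ne P$ is not matched with $P$, then the orbits of $T_\gamma$ on $P$ do not depend on $\gamma\in Q$. So a mirror of $P$ fixes all of $Q$ or none of it, and is not a mirror of $Q$. This proves (1).

Put two vertices of $C$ in the same column if they are fixed by the same mirrors of $P$. We have just seen that each column meets each cell of $C$. It does so only once, because distinct vertices of a cell are fixed by different sets of reflections. Now (2) follows from Lemma~\ref{l: grid}(1), with $N$ the group generated by the mirrors of $P$.

For (3), put $A=L\bigl((a,y),(b,y')\bigr)$ and take $c\in P$ fixed by $s_{ab}$. Then $A$ fixes $(c,y_0)$. So it stabilizes $C$, and it acts there as a subgroup of $\Aut(P)\times\Aut(Y)_{y_0}$. An element of $A$ mapping $(a,y)$ to $(b,y')$ therefore maps $(a,y_0)$ to $(b,y_0)$. Hence $L(a,b)\le A$.
\end{proof}

\subsection{Parallel cells}

We now show that case (4) of Lemma~\ref{l: types} never occurs. The plane over $\F_3$ requires the following lemma, which will be used again in \S\ref{s: polygons}.

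\begin{lem}\label{l: transport}
Let $P$ and $Q$ be distinct cells, and let $M$ be generated by some mirrors of $P$. Suppose that $g\in G_P\cap G_Q$ induces an element of $M^P$. Then some element of $M\cap G_Q$ agrees with $g^2$ on $P$.
\end{lem}

\begin{proof}
Put $R=G_{(P)}$, $R_Q=R\cap G_Q$ and $R_0=R\cap M$. The groups $M$ and $R$ normalize each other, so they commute modulo $R_0$. Write $g=mr$ with $m\in M$ and $r\in R$. Both $g$ and $m$ normalize $J=R_0R_Q$, so $r$ does too.

The group $J$ contains the stabilizer in $R$ of a vertex of $Q$. By Lemma~\ref{l: basic}(1), $R$ is therefore generously transitive on the cosets of $J$. Hence $r^{-1}\in JrJ=Jr$, and $r^2\in J$. It follows that $g^2\in m^2r^2R_0\subseteq MR_Q$. Write $g^2=xk$ with $x\in M$ and $k\in R_Q$. Then $x$ is the required element.
\end{proof}

\begin{lem}\label{l: parallel}
No two cells are parallel.
\end{lem}

\begin{proof}
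Suppose otherwise. Choose parallel cells $P$ and $Q$, where $Q$ has direction $u$ in $P$, so that a mirror $L$ of $P$ with root $u$ is as large as possible. Let $v$ be the direction of $P$ in $Q$, and let $L_0$ be a mirror of $Q$ with root $v$. Some automorphism interchanges $P$ and $Q$, so $|L_0|=|L|$. Note that $L$ fixes $Q$ point-wise and $L_0$ fixes $P$ point-wise. Write the sheet of $P$ as $C=P\times Y$, where the cell $P$ is the row with second coordinate $y$.

Call a mirror $L'$ of $Q$ \emph{small} if $|L'|\le|L|$. The group $L$ normalizes such a mirror. It is not contained in $L'$, since $L'$ moves vertices of $Q$ and so $L\neq L'$. By Lemma~\ref{l: mirror}(3), $L'$ normalizes $L$. Hence every small mirror stabilizes $C$.

\smallskip
\noindent\textsc{Case 1: }Some element $k$ of a small mirror moves the direction $v$.
\smallskip

\noindent The group $L_0^k$ is a mirror of $Q$ with a root different from $v$. It fixes point-wise the cell $P^k$, which is a row of $C$, with second coordinate $y_0$ say. Choose $\ell\in L_0^k$ and $\gamma\in Q$ with $\delta=\gamma^\ell\neq\gamma$. Then $\ell$ acts on the second coordinate of $C$ only. It fixes $y_0$ and maps $y$ to some $y'$, so $d(y_0,y)=d(y_0,y')$.

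Take $\alpha=(a,y)\in P$. The vertices $\gamma$ and $\delta$ lie on different lines of direction $v$, so $d(\alpha,\gamma)\neq d(\alpha,\delta)$. By Lemma~\ref{l: basic}(4), there is $\beta=(b,y)\in P$ with $d(\beta,\delta)=d(\alpha,\gamma)$. Thus $d(\beta,\delta)\neq d(\alpha,\delta)$, and in particular $b\ne a$. Also
\[
d\bigl((a,y'),\delta\bigr)=d(\alpha^\ell,\gamma^\ell)=d(\alpha,\gamma)=d\bigl((b,y),\delta\bigr).
\]
By Lemma~\ref{l: sheet}(3), $L(a,b)$ fixes $\delta$. So $d(\alpha,\delta)=d(\beta,\delta)$, a contradiction.

\smallskip
\noindent\textsc{Case 2: }Every small mirror preserves the direction $v$.
\smallskip

\noindent The mirrors of $Q$ conjugate to $L_0$ are small, so the orbit of $v$ under $\mathrm{O}_2^-(q)$ lies in $\{v,v^\perp\}$. Hence $q=3$, and the orbit equals $\{v,v^\perp\}$. The mirrors with the other two roots move $v$, so they are not small. By the choice of $L$, every cell parallel to $Q$ has direction $v$ or $v^\perp$ in $Q$.

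Put $K=G_P\cap G_Q$. The group $K^P$ is transitive and its linear part has order $2$, so it contains all translations. Apply Lemma~\ref{l: transport} to the group $M$ generated by the mirrors of $P$ with root $u^\perp$. We obtain $x\in M\cap K$ inducing a non-trivial translation of $P$ in direction $u^\perp$. This changes the function $c_\gamma$ for every $\gamma\in Q$, so $x$ moves every line of direction $v$ in $Q$.

Let $\ell$ be an element of a mirror of $Q$ with root $v^\perp$, acting non-trivially on $Q$. This mirror is small, so $P^\ell$ is a cell in $C$. Let $Q'$ be any cell with direction $u^\perp$ in $P$. Then $x$ fixes $Q'$ point-wise. So $Q'$ is not matched with $Q$, and it does not have direction $v$ in $Q$. Hence $Q'$ is independent of $Q$ or has direction $v^\perp$ in $Q$. In either case $\ell$ fixes $Q'$ point-wise.

Now take an element $\varphi$ of a mirror of $P$ that interchanges $u$ and $u^\perp$. Then $\ell^\varphi$ fixes point-wise every cell with direction $u$ in $P$, including $Q$. Since $\varphi$ stabilizes every cell in $C$, we have $P^{\ell^\varphi}=P^\ell$. Therefore $\ell(\ell^\varphi)^{-1}$ lies in $K$ and acts on $Q$ with linear part $r_{v^\perp}$. But the linear part of $K^Q$ is $\langle r_v\rangle$, by Lemma~\ref{l: types}. This is a contradiction.
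\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: nonpolygon}]
By Lemmas~\ref{l: types} and~\ref{l: parallel}, every cell outside the sheet $C$ of $P$ is independent of $P$. So the group $N$ generated by the mirrors of $P$ fixes $X\setminus C$ point-wise. Now apply Lemma~\ref{l: grid}(2), with the rows and columns of Lemma~\ref{l: sheet}.
\end{proof}

\section{Polygonal blocks}\label{s: polygons}

Skew cells do occur, for example in $\Dih(C_9)$, and a minimal block that is a polygon need not lie in any factor that splits off. We will find the right factor by looking at minimal closed subgroups instead.

\begin{prop}\label{p: polygon}
Suppose that $|X|>1$, that every minimal block of $X$ is a polygon, and that Theorem~A holds for all graphs with fewer vertices than $X$. Then $X\cong\Dih(V)\wr_EY$ for some non-trivial abelian group $V$ of odd order, some homogeneous graph $Y$ and some congruence $E$ of $Y$.
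\end{prop}

Let us first deduce the main theorem.

\begin{proof}[Proof of Theorem A]
We use induction on $|X|$. A colour class is a perfect matching exactly when its edges are blocks. So the hypothesis says that $X$ has no block of size $2$. If some minimal block is not a polygon, apply Proposition~\ref{p: nonpolygon}. Otherwise apply Proposition~\ref{p: polygon}.
\end{proof}

For the rest of the section we assume the hypotheses of Proposition~\ref{p: polygon}. In particular $X$ has no block of size $2$. Cells, sheets and columns always refer to a chosen congruence with minimal blocks.

\subsection{The range of a cell}

The \emph{range} $D(P)$ of a cell $P$ is the union of $P$ and the cells that are not independent of it. A mirror of $P$ fixes every vertex outside $D(P)$, no vertex of a skew cell, and one column of the sheet of $P$. Thus
\begin{equation}\label{e: fix}
\text{the vertices of $D(P)$ fixed by a mirror of $P$ form a single column.}
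\end{equation}

\begin{lem}\label{l: range}
If $Q$ is a cell in $D(P)$, then $D(Q)=D(P)$. In particular $D(P)$ is a block.
\end{lem}

\begin{proof}
The set $X\setminus D(P)$ consists of the vertices fixed by all mirrors of $P$. This settles the case where $Q$ is matched with $P$.

Suppose that $Q$ is skew to $P$, and put $K=G_P\cap G_Q$. For $\gamma\in Q$, the group $K_\gamma$ is trivial on $P$ and has prime index $|P|$ in $K$. Since $K$ is transitive on $P$, the kernel of its action on $P$ is $K_\gamma$. So $K$ acts on both $P$ and $Q$ as a cyclic group of this odd prime order, with the same kernel. By Lemma~\ref{l: transport}, the group generated by the mirrors of $P$ contains an element $x\in K$ that is non-trivial on $P$. Then $\langle x\rangle$ is transitive on $Q$ and fixes $X\setminus D(P)$ point-wise. Hence $D(Q)\subseteq D(P)$, and the two sets have the same size.
\end{proof}

\subsection{Signs}

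Call a block $W$ of $X$ \emph{tight} if $W\subseteq D(P)$ for every minimal block $P\subseteq W$. A block contained in a tight block is tight. Whether two cells in $W$ are independent, matched or skew depends only on the colours between them, so it is the same in $W$ as in $X$.

In the next lemma we work in the homogeneous graph $W$, and all sheets are sheets of $W$. For a sheet $C=P\times Y$ and an automorphism $g$ stabilizing $C$, put $\psi_C(g)=-1$ if $g$ acts on the factor $P$ as a reflection, and $\psi_C(g)=1$ otherwise.

\begin{lem}\label{l: sign}
Let $W$ be a tight block with $|W|>1$, and put $H=\Aut(W)$. Choose a congruence of $W$ with minimal blocks.
\begin{enumerate}
\item There is a homomorphism $\psi\colon H\to\{\pm1\}$ that agrees with $\psi_C$ on $H_C$ for every sheet $C$. Every $g\in H$ with $\psi(g)=-1$ stabilizes a sheet.
\item For all $\gamma,\delta\in W$, there is $g\in H$ that maps $\gamma$ to $\delta$, fixes some vertex $\alpha\in W$, and induces a reflection on the cell containing $\alpha$.
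\end{enumerate}
\end{lem}

\begin{proof}
We first show, by induction on size, that every block $W'\subsetneq W$ is a direct product of dihedral graphs (an empty product if $|W'|=1$). If $|W'|>1$, then Theorem~A applies to $W'$, so $W'=Z\wr_EY'$ with $Z$ basic. The minimal blocks of $Z$ are minimal blocks of $X$, so $Z$ is dihedral. Copies of such a minimal block lying over different $E$-classes are independent, so tightness forces $E$ to be universal. Thus $W'=Z\times Y'$, where $Y'$ is a smaller block, and the claim follows.

We apply this to the column $Y$ of a sheet $C=P\times Y$. We obtain
\[
C=Z_0\times Z_1\times\cdots\times Z_k,
\]
where $Z_0=P$ and every $Z_i$ is dihedral. In particular $|C|$ is odd. Taking midpoints in each coordinate, we see that any two vertices of $Y$ have the same colour from some vertex of $Y$.

Let $C'\ne C$ be another sheet and let $\alpha\in C'$. By \eqref{e: fix} and tightness, no mirror of $P$ fixes $\alpha$. So Lemma~\ref{l: sheet}(3) shows that vertices of $C$ with the same colour from $\alpha$ lie in the same column. Hence $\psi_C$ is trivial on $H_C\cap H_\alpha$. By Lemma~\ref{l: basic}(4), this subgroup has odd index $|C'|$ in $H_C\cap H_{C'}$. Therefore
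\begin{equation}\label{e: trivial}
\psi_C\text{ is trivial on }H_C\cap H_{C'}\text{ whenever }C\ne C'.
\end{equation}

Let $\psi$ be the transfer of $\psi_C$ to $H$. Explicitly, $\psi(g)=\prod_j\psi_{C_j}(g^{n_j})$, where the sheets $C_j$ represent the cycles of $g$ on the set of sheets, and the $n_j$ are the lengths of these cycles. If $g$ stabilizes a sheet $C$, then \eqref{e: trivial} gives $\psi(g)=\psi_C(g)$. Again by \eqref{e: trivial}, the sets $\{g\in H_C\mid\psi_C(g)=-1\}$ are pairwise disjoint. So their union has size $|H|/2$, and it is all of $\psi^{-1}(-1)$. This proves (1).

For (2), let $C$ be the sheet containing $\gamma$. For each $i$, choose a minimal block inside the copy of $Z_i$ through $\gamma$. Let $\psi_i$ be the homomorphism that (1) attaches to its congruence, so that $\psi_0=\psi$. For $h\in H_\gamma$, we have $\psi_i(h)=-1$ if and only if $h$ acts on $Z_i$ by a map of the form $z\mapsto c-z$. The same holds for all $h\in H_C$, because two homomorphisms to $\{\pm1\}$ that agree on a subgroup of odd index are equal.

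The group $H_\gamma$ induces $\Aut(C)_\gamma$, so $(\psi_0,\dots,\psi_k)$ maps $H_\gamma$ onto $\{\pm1\}^{k+1}$. Hence there is $g\in H$ with $\gamma^g=\delta$ and $\psi_i(g)=-1$ for all $i$. By (1), some conjugate of $g$ stabilizes $C$. This conjugate acts on each $Z_i$ by a map $z\mapsto c-z$, which has a fixed point because $|Z_i|$ is odd. So $g$ fixes a vertex $\alpha$. Since $\psi(g)=-1$, it induces a reflection on the cell containing $\alpha$.
\end{proof}

\subsection{Minimal closed subgroups}

\begin{lem}\label{l: atom}
Let $A$ be a minimal non-trivial closed subgroup of $G$. Let $\gamma$ and $\delta$ be distinct vertices in one orbit of $A$, and let $W$ be the smallest block containing both. Then $A$ is a mirror of order $2$, it fixes exactly one vertex of $W$, and $|G_\gamma:G_\gamma\cap G_\delta|\le2$.
\end{lem}

\begin{proof}
By minimality, $A=L(\gamma,\delta)$. Choose any minimal block $P$ with $\gamma\in P\subseteq W$, and consider the cells of its congruence.

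Suppose that $\delta\notin D(P)$. The mirror $L$ of $P$ that fixes $\gamma$ also fixes $\delta$, so it normalizes $A$. Since $A$ moves $\gamma$ and is minimal, it does not contain $L$. By Lemma~\ref{l: mirror}(3), $A$ normalizes $L$, and so it stabilizes the sheet of $P$. This is impossible, because $\delta\in\gamma^A$. Hence $\delta\in D(P)$, and Lemma~\ref{l: range} gives $W\subseteq D(P)$. As $P$ was arbitrary and $G_W$ is transitive on $W$, the block $W$ is tight.

By Lemma~\ref{l: sign}(2), there is $g\in G_W$ that maps $\gamma$ to $\delta$, fixes some $\alpha\in W$, and induces a reflection on the cell $P'$ containing $\alpha$. Then $\alpha\in B(\gamma,\delta)$, so $A$ fixes $\alpha$. Let $L'$ be the mirror of $P'$ that fixes $\alpha$, and take $t\in A$ with $\gamma^t=\delta$.

Suppose that $t$ is trivial on $P'$. Then $gt^{-1}$ fixes $\gamma$ and induces the same reflection of $P'$ as $g$. Hence $L'\le G_\gamma$, and by \eqref{e: fix}, $\gamma$ lies in the column containing $\alpha$. So does $\delta=\gamma^g$. This column is a block, so it contains $W$. But a column cannot contain a cell. Therefore $t$ induces a reflection on $P'$, so $L'\le A$ and $A=L'$. The closed subgroup $A\cap G_{(P')}$ has index $2$ in $A$, so it is trivial. Thus $A=\langle t\rangle$ has order $2$.

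By \eqref{e: fix}, the set $\Fix(A)\cap W$ is the intersection of $W$ with a column. So it is a block that contains no cell. This holds for every choice of $P$, so $\Fix(A)\cap W$ contains no minimal block at all. Hence $\Fix(A)\cap W=\{\alpha\}$. It follows that no two cells in $W$ are matched, that is, each sheet of $W$ is a single cell.

By Lemma~\ref{l: sign}(1), every element of $G_W$ with $\psi=-1$ now has a fixed vertex in $W$. Let $h\in G_\gamma$ with $\psi(h)=1$. Then $ht$ maps $\gamma$ to $\delta$ and $\psi(ht)=-1$. A fixed vertex of $ht$ in $W$ lies in $B(\gamma,\delta)=\Fix(A)$, so it is $\alpha$. Hence $h$ fixes $\alpha$. So $h$ normalizes $L'=\langle t\rangle$, and therefore fixes $\gamma^t=\delta$. This gives the bound on the index.
\end{proof}

\subsection{Proof of Proposition~\ref{p: polygon}}

By Lemma~\ref{l: atom}, some minimal block $P$ has a mirror of order $2$. We use the cells of its congruence, and put $D=D(P)$. The mirrors of all these cells are conjugate, so they are minimal non-trivial closed subgroups. By \eqref{e: fix} and Lemma~\ref{l: range}, each $\gamma\in D$ is fixed by exactly one of the mirrors of the cells in $D$; call it $\langle s_\gamma\rangle$. Moreover $s_\gamma=s_\delta$ exactly when $\gamma$ and $\delta$ lie in the same column. Put
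\[
S=\{s_\gamma\mid\gamma\in D\},\qquad N=\langle S\rangle.
\]
Then $N$ is normal in $G_D$ and fixes $X\setminus D$ point-wise. Also $s_\gamma$ is central in $G_\gamma$.

Fix $\gamma\in D$. For $s\in S\setminus\{s_\gamma\}$, let $W_s\subseteq D$ be the smallest block containing $\gamma$ and $\gamma^s$, and put $R_s=G_\gamma\cap G_{\gamma^s}$. The group $R_s$ normalizes $L(\gamma,\gamma^s)=\langle s\rangle$, so it centralizes $s$. By Lemma~\ref{l: atom}, $s$ fixes exactly one vertex $\alpha$ of $W_s$, and so $s=s_\alpha$. Conjugating by an automorphism that maps $\alpha$ to $\gamma$, we see that $s_\gamma$ fixes no vertex of $W_s$ other than $\gamma$. Thus $s_\gamma\notin R_s$, and by Lemma~\ref{l: atom} the closed subgroup $R_s$ has index $2$ in $G_\gamma$.

If two of the groups $R_s$ were different, then their product would be $G_\gamma$, which contains the mirror $\langle s_\gamma\rangle$. This is impossible by Lemma~\ref{l: mirror}(2). So they are all equal to one group $R$. We conclude that $G_\gamma=\langle s_\gamma\rangle\times R$, and that $R$ centralizes $N$.

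The orbits of $N$ on $D$ are the blocks of a congruence of $D$. We call them rows. Let $Z=\gamma^N$. This block contains every $W_s$, so it meets every column in $D$. The group $R$ fixes $Z$ point-wise. If $s_\gamma$ fixed a second vertex $\delta$ of $Z$, then $G_\gamma$ would fix $\delta$, and the colour class of $\{\gamma,\delta\}$ would be a perfect matching. So $s_\gamma$ fixes just one vertex of $Z$. Since $\gamma$ was arbitrary, each row meets each column in exactly one vertex.

Finally, $G_Z=G_\gamma N=RN$, so $\Aut(Z)=N^Z$. This is a Frobenius group with a complement of order $2$. It is therefore $V\rtimes\langle-1\rangle$ acting on $V$, for some abelian group $V$ of odd order. Hence $Z=\Dih(V)$, and Lemma~\ref{l: grid}(2) completes the proof. \qed

\section{Towers}\label{s: towers}

To iterate Theorem~A we need to know the congruences of the graphs that it produces.

\begin{lem}\label{l: congruences}
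Let $Z$ be basic, and let $E$ be a congruence of a homogeneous graph $Y$. The congruences of $Z\wr_EY$ are the products $F\times F'$, where $F$ and $F'$ are congruences of $Z$ and $Y$ respectively, and either $F$ is universal or $F'\subseteq E$.
\end{lem}

\begin{proof}
Membership in each of these equivalence relations is determined by colour, so they are congruences. Conversely, let $\Delta$ be a block. Suppose that $\Delta$ contains vertices $(z,y)$ and $(z',y')$ where $y$ and $y'$ are not $E$-related. Then it contains $Z\times\{y\}$, since all of these vertices have the same colour from $(z',y')$. So the congruence has the required form, with $F$ universal.

Otherwise $\Delta$ lies over a single $E$-class. It is enough to show that if $(z,y)$ and $(z',y')$ lie in $\Delta$, with $z\ne z'$, then so does $(z,y')$; for then $\Delta$ is a product of blocks of $Z$ and $Y$. The set $\Delta'=\{w\in Z\mid(w,y')\in\Delta\}$ is a block of $Z$. It contains $z'$ and is invariant under $\Aut(Z)_z$. If $Z$ is complete or a plane, then $|\Delta'|>1$, and so $\Delta'=Z$. If $Z=\Dih(V)$, then $\Delta'$ is a coset containing $z'$ and $2z-z'$. As $|V|$ is odd, it contains $z$.
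\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{l: wreath} and~\ref{l: congruences}, and induction on $k$, a tower is homogeneous, and its congruences are the products $F_1\times\cdots\times F_k$ such that
\[
\text{if $l<j$ and $F_j$ is not universal, then }F_l\subseteq E_{jl}.
\]
Indeed, \eqref{e: tower} then says exactly that $E_i=\prod_{j<i}E_{ij}$ is a congruence of the tower $X_{i-1}$ on the first $i-1$ factors, and the next tower is $Z_i\wr_{E_i}X_{i-1}$. So the towers are precisely the graphs obtained from one vertex by repeating the operation $Y\mapsto Z\wr_EY$ with $Z$ basic.

Let $X$ be homogeneous with no bipartite colour class, and suppose that $|X|>1$. By Theorem~A, $X=Z\wr_EY$ with $Z$ basic. Every colour class of $Y$ is the projection of a colour class of $X$, which would be bipartite if its projection were. So $Y$ has no bipartite colour class. By induction $Y$ is a tower, and hence so is $X$.

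Conversely, suppose that a tower has a bipartite colour class. A connected component of this class, and one of the two sides of that component, are nested blocks whose sizes have ratio $2$. Both are products of blocks of the $Z_i$. But the sizes of two nested blocks of a basic graph have ratio $1$ or at least $3$, which is a contradiction.

The last assertion holds because a colour class is a regular graph of positive valency, and a bipartite graph of this kind has an even number of vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: groups}]
Parts (1) and (2) follow from Theorems~A and~B together with Lemma~\ref{l: wreath}. For (3), we may assume that the degree exceeds $2$. By the proof of Lemma~\ref{l: basic}(5), a colour class that is a perfect matching would give an intransitive normal subgroup of order $2$. So Theorem~A applies. The normal subgroup $\Aut(Z)^{Y/E}$ is transitive, so $|Y|=1$. If $Z=\Dih(V)$, then every subgroup of $V$ is normal in $G$, and so $|V|$ is prime. Hence $G$ is primitive.
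\end{proof}

\section{Graphs with a perfect matching}\label{s: matching}

We end with two families that a full solution of Problem~\ref{prob} must include. The first shows that the hypothesis of Theorem~A cannot be dropped, and that part (2) of Corollary~\ref{c: groups} fails in even degree.

\begin{prop}
Let $q$ be odd, and give $\F_q\oplus\F_q^2$ the quadratic form $\kappa(x,v)=x^2+\nu(v)$. Let $X$ be the set of vectors with $\kappa=1$, and put $d(\alpha,\beta)=\kappa(\alpha-\beta)$. Then $X$ is a homogeneous graph with $q(q-1)$ vertices, and $\Aut(X)=\mathrm{O}_3(q)\cong\PGL_2(q)\times C_2$. If $q\geq7$, then $X$ is not of the form $Z\wr_EY$ with $Z$ basic.
\end{prop}

\begin{proof}
The form $\nu$ takes each non-zero value $q+1$ times, so $|X|=2+(q-2)(q+1)=q(q-1)$. By Witt's lemma, $\alpha^\perp$ is anisotropic for every $\alpha\in X$. If $d(\alpha,\beta)=0$, then $\alpha-\beta$ is a singular vector in $\alpha^\perp$, and so $\alpha=\beta$.

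Every subspace that meets $X$ is non-degenerate. A partial isometry preserves the Gram matrix of its domain, and therefore extends to a linear isometry between the spans of its domain and its image. By Witt's lemma it extends to an element of $\mathrm{O}_3(q)$. Since $X$ spans the whole space, $\Aut(X)=\mathrm{O}_3(q)$.

For $q\ge7$, no normal subgroup of $\PGL_2(q)\times C_2$ is a non-trivial direct power of the group of a basic graph. The last assertion follows from Lemma~\ref{l: wreath}.
\end{proof}

\begin{prop}
Let $U$ and $U'$ be non-zero finite vector spaces over $\F_2$. Let $\mathcal{C}$ be a subspace of $U'\otimes U$ containing no tensor of rank $1$ or $2$. Put $W=(U'\otimes U)/\mathcal{C}$, and write $ax$ for the image of $a\otimes x$ in $W$. Then $U\times W$, with the colouring
\[
d\bigl((x,w),(x',w')\bigr)=\bigl(x+x',\;w+w'+U'(x+x')\bigr),
\]
is a homogeneous graph with automorphism group $(U\times W)\rtimes U'$.
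\end{prop}

\begin{proof}
The translations, and the maps $(x,w)\mapsto(x,w+ax)$ with $a\in U'$, are automorphisms. Let $f$ be a partial isometry; after translating we may assume that it fixes $(0,0)$. Then $f$ fixes each vertex $(0,w)$ in its domain. It maps each other vertex $(x,w)$ in its domain to $(x,w+ax)$, for some $a\in U'$ depending on the vertex.

Let $a$ and $a'$ belong to two such vertices, with first coordinates $x,x'\neq0$. Then $ax+a'x'=b(x+x')$ for some $b\in U'$. So the tensor $(a+b)\otimes x+(a'+b)\otimes x'$ lies in $\mathcal{C}$, and it is therefore zero. Either $x=x'$ or these vectors are linearly independent, and in both cases $a=a'$. So $f$ is the restriction of one of the maps above.
\end{proof}

\end{document}
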